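\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ssm}{\smallsetminus}
\newcommand{\NN}{\mathcal{N}}

\title{A short proof that highly twisted plats are hyperbolic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lazarovich, Moriah and Pinsky that $3$-highly twisted plats are hyperbolic. The projection plane cuts a graph on an essential surface. Once parallel edges are merged, a vertex lying in a twist box with $a$ crossings has valence at least $2a$. Euler's formula then rules out spheres and tori.
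\end{abstract}

\maketitle

\section{Introduction}

A link $L\subset S^3$ is \emph{hyperbolic} if its complement carries a complete hyperbolic metric of finite volume. Thurston's work reduces this property to the absence of certain surfaces, and one would like to see their absence in a diagram.

This was done for $2$-bridge knots by Hatcher and Thurston \cite{HT}, for alternating links by Menasco \cite{Menasco}, and for prime, twist-reduced, $6$-highly twisted diagrams by Futer and Purcell \cite{FP}. Lazarovich, Moriah and Pinsky lowered six to three, first for plats \cite{LMP1} and then for general diagrams \cite{LMP2}. We give a new proof of their theorem on plats (see \S\ref{sec: prelim} for the definitions):

\begin{theorem}\label{thm: main}
Let $L$ be a $3$-highly twisted $2m$-plat of length $n\geq3$.
\begin{enumerate}
\item If $m\geq 3$, then $L$ is hyperbolic.
\item If $m=2$, then $L$ is hyperbolic unless it is a $(2,p)$-torus link, $p\in\mathbb Z$. The exception does not occur if the two exponents in each even row have a sum of absolute value at least $2$.
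\end{enumerate}
\end{theorem}

\begin{remark}
The statement in \cite{LMP1} asks only for $m\geq2$ and three twist regions. Read literally, it admits two kinds of degenerate counterexample. A plat of length $1$ is a connected sum of $m-1$ torus links. When $m=2$, the two boxes in an even row may cancel: the plat closure of $\sigma_2^3\sigma_1^3\sigma_3^{-3}\sigma_2^3$ is a $(2,6)$-torus link. Theorem~\ref{thm: main} covers every case in which the statement is true.
\end{remark}

The proofs in \cite{LMP1,LMP2} cut a surface at each crossing. Some of the resulting pieces contribute positively to the Euler characteristic. Their contribution has to be passed to other pieces, and the pieces that end up contributing zero are then classified case by case. Here, a whole disk in which the surface meets a twist box is treated as one vertex of a graph. A single estimate, Lemma~\ref{lem: valence}, shows that these vertices never contribute positively, and only one borderline configuration is left to exclude.

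We also avoid annuli that run along the link. Once spheres and tori are gone, it suffices to show that the exterior is not Seifert fibered, and one incompressible vertical sphere does this. Such spheres were found by Finkelstein and Moriah \cite{FM} and by Wu \cite{Wu}. We prove the case we need by the doubling argument of Lazarovich, Moriah, Pinsky and Purcell \cite[Theorem~3.3]{LMPP}. They use the hyperbolicity of the double, whereas we use only that it is non-split.

Several other ingredients are borrowed. The use of the Euler characteristic, the normal position, and the terms ``cross'' and ``turn'' come from \cite{LMP1}. The moves in \S\ref{subsec: taut} are those of \cite{Menasco}, applied to a twist box in place of a crossing. Counting valences after merging parallel edges is standard in Dehn surgery \cite{CGLS} and in small cancellation theory \cite[Chapter~V]{LS}, where Lemma~\ref{lem: valence} would be called a $C(6)$ condition. No result of \cite{FM,LMP1,LMP2,LMPP,Wu} is assumed. The three classical theorems we quote are stated in \S\ref{subsec: classical}.

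\section{Preliminaries}\label{sec: prelim}

\subsection{Twist boxes and regions.}
Let $P\subset S^3$ be the projection sphere. A \emph{twist box} with exponent $a\in\mathbb Z$ is a ball $B=D^2\times[0,1]$, with coordinates $(x,y,t)$, which meets $P$ in $\{y=0\}$ and meets the link in the two strings
\[
\{(\pm\tfrac12(\cos\pi at,\,\sin\pi at),\,t) : 0\le t\le 1\}.
\]
We consider connected diagrams made of disjoint twist boxes joined by disjoint arcs in $P$, called \emph{strands}. The boxes and strands cut $P$ into disks, called \emph{regions}, which we color in checkerboard fashion.

The endpoints of the strings cut the circle $P\cap\partial B$ into four arcs. The two containing the segments $x=\pm1$ are the \emph{sides} of $B$, and the other two are its \emph{ends}. The adjacent regions are the \emph{side regions} and \emph{end regions} of $B$. The side regions have one color and the end regions have the other.

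\begin{definition}
Such a diagram is \emph{admissible} if
\begin{enumerate}
\item[(A1)] every box has $|a|\geq3$ and is adjacent to four different regions, and
\item[(A2)] no two boxes have the same pair of side regions.
\end{enumerate}
\end{definition}

\subsection{Plats.}
Let $m\geq2$ and let $n$ be odd. Consider a braid $b_1\cdots b_n$ on $2m$ strings whose $i$-th \emph{row} is
\[
b_i=\prod_{\substack{1\le j\le 2m-1\\ i+j\text{ odd}}}\sigma_j^{a_{i,j}}.
\]
Joining the strings in pairs $\{1,2\},\dots,\{2m-1,2m\}$ at the top and at the bottom gives a \emph{$2m$-plat of length $n$}. It is \emph{$3$-highly twisted} if all $|a_{i,j}|\geq3$. Let $B_{i,j}$ be the twist box of $\sigma_j^{a_{i,j}}$. (Unlike in \cite{LMP1}, the index $j$ is that of the generator.)

The boxes occupy the positions with $i+j$ odd in an $n\times(2m-1)$ array, and the bounded regions $R_{i,j}$ occupy the positions with $i+j$ even. For $m=n=3$ the array is
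\[
\begin{matrix}
R_{1,1}&\boxed{B_{1,2}}&R_{1,3}&\boxed{B_{1,4}}&R_{1,5}\\[4pt]
\boxed{B_{2,1}}&R_{2,2}&\boxed{B_{2,3}}&R_{2,4}&\boxed{B_{2,5}}\\[4pt]
R_{3,1}&\boxed{B_{3,2}}&R_{3,3}&\boxed{B_{3,4}}&R_{3,5}
\end{matrix}
\]
Let $O$ be the outer region, and put $R_{i,j}=O$ when $(i,j)$ is outside the array. Then $B_{i,j}$ has side regions $R_{i,j\pm1}$ and end regions $R_{i\pm1,j}$.

\begin{lemma}\label{lem: plat}
In a $3$-highly twisted plat with $m,n\geq3$:
\begin{enumerate}
\item The diagram is admissible.
\item Two regions share at most one strand.
\item Suppose that every two of three distinct regions are the side regions of a box. Then $m=3$, and the boxes are $B_{i,1},B_{i,3},B_{i,5}$ for some even $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
No box is at a corner of the array, so at most one of its four neighboring positions is outside the array. This gives (A1).

Form a graph with the regions as vertices, in which each box joins its two side regions. An odd row gives a path, and an even row gives a cycle of length $m$ through $O$. Different rows have no vertex other than $O$ in common. This gives (A2) and (3).

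Two bounded regions share a strand only if they are diagonal neighbors, and $R_{i,j}$ shares a strand with $O$ only if it is on the rim of the array. In both cases there is just one such strand, which gives (2).
\end{proof}

\subsection{Classical results.}\label{subsec: classical}
Let $X$ be the exterior of a link $L\subset S^3$.
\begin{enumerate}
\item[(I)] If $X$ is irreducible and every incompressible torus in $X$ is boundary parallel, then $L$ is hyperbolic or $X$ is Seifert fibered \cite{Thurston}.
\item[(II)] If $X$ is irreducible and Seifert fibered, then a connected, two-sided, incompressible, properly embedded surface of negative Euler characteristic is isotopic to a surface transverse to all the fibers. See \cite[\S1.2]{Hatcher} or \cite[Chapter~VI]{Jaco}.
\item[(III)] The $4$-plat closure of $\sigma_2^{c_1}\sigma_1^{c_2}\cdots\sigma_2^{c_n}$ is the rational link with reduced fraction $p/q=c_1-1/(c_2-1/(\cdots-1/c_n))$. If $q\equiv\pm1\pmod p$ it is a $(2,\pm p)$-torus link, and otherwise it is hyperbolic. See \cite[Chapter~12]{BZ} and \cite{HT,Menasco}.
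\end{enumerate}
As in \cite{LMP1}, the theory of $2$-bridge links is used only for $m=2$.

\section{Surfaces in link complements}

In this section and the next, $L$ is any link with an admissible diagram. All surfaces $S\subset S^3$ are closed and transverse to $L$. The points of $S\cap L$ are called \emph{punctures}.

\subsection{Normal position.}
The two strings of a twist box $B$ are separated by the disk
\[
H=\{(r(-\sin\pi at,\,\cos\pi at),\,t) : |r|\le1,\ 0\le t\le1\}.
\]
We call $H$, and any nearby parallel copy of it, a \emph{helicoid}. A surface is in \emph{normal position} if it meets each box in a union of disjoint helicoids and is transverse to the regions.

Every surface can be put in normal position. Indeed, $(B,B\cap L)$ is a regular neighborhood of the horizontal segment joining the midpoints of its strings. Make $S$ transverse to this segment and disjoint from its endpoints. Then $S$ meets a thin neighborhood of the segment in parallel disks. An isotopy preserving $L$ expands this neighborhood to $B$ and the disks to helicoids.

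\subsection{The graph of intersection.}
A surface $S$ in normal position meets the regions in arcs and circles. Let $\Gamma\subset S$ be the graph whose edges are these arcs, and whose vertices are the punctures and the helicoids, each helicoid being regarded as a point. An edge at a helicoid is a \emph{side edge} or an \emph{end edge} there, according to where it meets the box.

A \emph{corner} is the sector between two consecutive edges at a vertex. It is a \emph{cross} if the two edges lie in regions of the same color, and a \emph{turn} otherwise. A puncture has two edges, one on each side of its strand, and both of its corners are turns.

The curve $\partial H$ consists of two diameters and two helices. Each diameter meets $P$ once, in an end of $B$. Each helix meets $P$ at the $|a|$ heights where $\cos\pi at=0$, alternating between the sides of $B$, and at each such height the two helices are on opposite sides. Thus:

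\begin{observation}\label{obs: word}
Around a helicoid one sees an end edge, then $|a|$ side edges, then an end edge, then $|a|$ side edges. The $2|a|$ side edges alternate cyclically between the two side regions.
\end{observation}

For example, if $|a|=3$, the side regions are $W,E$ and the end regions are $N,N'$, then the edges lie in $N,W,E,W,N',E,W,E$ in this cyclic order. By (A1), the two edges of any corner lie in different regions.

\subsection{Taut surfaces.}\label{subsec: taut}
A ball is \emph{trivial} if it meets $L$ in a single unknotted arc. We consider three kinds of \emph{essential} surface:
\begin{enumerate}
\item[(i)] A \emph{splitting sphere} misses $L$ and has points of $L$ on both sides. If there is none, $L$ is \emph{non-split} and $X$ is irreducible.
\item[(ii)] A \emph{decomposing sphere} has two punctures and bounds no trivial ball. If there is none, $L$ is \emph{prime}.
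\item[(iii)] An \emph{essential torus} is an incompressible torus in $X$ that is not boundary parallel.
\end{enumerate}
They will be excluded in this order. Accordingly, in (ii) we always assume that $L$ is non-split, and in (iii) that $L$ is non-split and prime. The following lemma is standard.

\begin{lemma}\label{lem: surgery}
Let $S$ be essential, and let $\Delta$ be a disk with $\Delta\cap S=\partial\Delta$ that meets $L$ transversely in at most one interior point. Then some component of the surface obtained by surgery along $\Delta$ is essential, of the same kind as $S$.
\end{lemma}

\begin{proof}
Recall that no sphere has exactly one puncture. Suppose first that $\Delta$ misses $L$. In case (i), one of the two new spheres is splitting. In cases (ii) and (iii), $\partial\Delta$ bounds a disk in $S\ssm L$, so by irreducibility one of the new components is isotopic to $S$.

Now suppose that $\Delta$ meets $L$ once. Then $\partial\Delta$ bounds no disk in $S\ssm L$, which excludes (i). The surgery yields one twice-punctured sphere in case (iii) and two in case (ii). We recover $S$ by attaching a tube along an arc of $L$.

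In case (iii), the sphere bounds a trivial ball. If the tube is inside this ball, $S$ bounds a solid torus missing $L$. If it is outside, $S$ is boundary parallel. So this case does not occur.

In case (ii), suppose that both spheres bound trivial balls. If the tube is outside both, it joins them into a trivial ball bounded by $S$. Otherwise $S$ lies in one of them, and again bounds a trivial ball, since the unknot has no knotted summand. Hence one of the two spheres is decomposing.
\end{proof}

\begin{definition}
The \emph{complexity} of a surface in normal position is the lexicographically ordered pair (number of helicoids, number of circles in regions). An essential surface in normal position is \emph{taut} if it has least complexity among all those of its kind.
\end{definition}

If there is an essential surface of some kind, then there is a taut one.

\begin{lemma}\label{lem: taut}
If $S$ is taut, then $\Gamma$ is nonempty, and no edge of $\Gamma$ has both endpoints in the same box.
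\end{lemma}

\begin{proof}
No region contains a circle of $S$, since surgery along the disk bounded by an innermost one would lower the complexity, by Lemma~\ref{lem: surgery}. So if $\Gamma$ were empty, $S$ would miss $P$ and the boxes. It would then lie in a ball disjoint from $L$, and would not be essential.

Suppose that an edge $\alpha$ has both endpoints on a box $B$. By (A1), its region meets $B$ in a single arc. Thus $\alpha$ cuts from the region a disk $\Delta$ with $\partial\Delta=\alpha\cup\beta$, where $\beta\subset\partial B\ssm L$. Any edge inside $\Delta$ also has both endpoints on $B$, so we may assume that $\Delta\cap S=\alpha$. Push $S$ across $\Delta$ into $B$. This adds to $S\cap B$ a band parallel to $\beta$.

If $\beta$ joins two different helicoids, they are adjacent. The band joins them into a disk that cuts off from $B$ a ball missing $L$ and the rest of $S$. Push this disk out of $B$.

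Otherwise $\beta$ is a vertical segment joining the two helices of a single helicoid, which is the one nearest to one of the strings. This helicoid cuts from $\partial B$ a disk containing $\beta$ and the two endpoints of that string, and $\beta$ separates these endpoints. The band therefore turns the helicoid into a tube around the string. Perform surgery along a meridian disk of the tube, push the two resulting punctured disks out of $B$, and keep the component given by Lemma~\ref{lem: surgery}.

Either way we obtain an essential surface of the same kind with fewer helicoids, a contradiction.
\end{proof}

\section{Euler characteristic and the graph of intersection}

Let $S$ be taut. A \emph{face} is a component $f$ of $S\ssm\Gamma$, and $|f|$ denotes its number of corners. \emph{Bigons} and \emph{triangles} are disk faces with two and three corners. For a vertex $v$, let $d(v)$ be the number of corners at $v$ that are not in bigons.

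\begin{lemma}\label{lem: valence}
Let $v$ be a helicoid in a box $B$ with exponent $a$. Between any two successive side edges at $v$ there is a corner that is not in a bigon. In particular,
\[
d(v)\geq 2|a|\geq6.
\]
\end{lemma}

\begin{proof}
Two successive side edges $e,e'$ lie in the two side regions of $B$. Between them there is either one cross, or two turns sharing an end edge. Suppose that these corners are all in bigons. Then $e$ and $e'$ run to a common vertex $v'$, where the opposite corners of the bigons lie.

In the first case $e$ and $e'$ form a cross at $v'$. In the second they are the outer two of three consecutive edges at $v'$, which lie in three different regions and form two turns. In neither case is $v'$ a puncture. By Observation~\ref{obs: word}, in both cases $e$ and $e'$ are side edges at $v'$. So the box containing $v'$ has the same side regions as $B$. By (A2) it is $B$, contrary to Lemma~\ref{lem: taut}.
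\end{proof}

\begin{lemma}\label{lem: Euler}
We have $6\chi(S)\le\sum_v(6-d(v))$. If equality holds, then every face is a bigon or a triangle.
\end{lemma}

\begin{proof}
There are $\frac12\sum_f|f|$ edges, so $\chi(S)=\sum_v1+\sum_f(\chi(f)-\frac12|f|)$. Bigons contribute zero to the last sum. Write $\sum'$ for the sum over the other faces. Since $\sum_v d(v)=\sum'|f|$, we get
\[
6\chi(S)=\sum_v\bigl(6-d(v)\bigr)-2\,{\sum_f}'\bigl(|f|-3\chi(f)\bigr).
\]
Every face has a corner, because $\Gamma$ is nonempty. No disk face has just one, because the two edges of a corner lie in different regions. A face that is not a disk has $\chi(f)\le0$. So every term $|f|-3\chi(f)$ of the last sum is non-negative, and it vanishes only for triangles.
\end{proof}

\begin{corollary}\label{cor: nonsplit}
A link with an admissible diagram is non-split. If any two regions share at most one strand, then it is also prime.
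\end{corollary}

\begin{proof}
For a taut sphere $S$, Lemmas~\ref{lem: valence} and~\ref{lem: Euler} give
\[
12\le\sum_{v\text{ a puncture}}(6-d(v)).
\]
This excludes splitting spheres. If $S$ is a decomposing sphere, then $d(v)=0$ at both punctures. So the two edges at a puncture bound a bigon on each side. Their common far endpoint then has valence two and is the other puncture, and the two bigons fill $S$.

Hence $S$ misses the boxes and meets $P$ in one circle, which runs through two regions. If these regions share only one strand, the circle bounds a disk in $P$ that meets the diagram in just a subarc of that strand. As $S$ consists of one disk on each side of $P$, it bounds a trivial ball, a contradiction.
\end{proof}

\section{No tori and no Seifert fibrations}

In the next two propositions, $L$ is a $3$-highly twisted plat with $m,n\geq3$. It is non-split and prime by Lemma~\ref{lem: plat} and Corollary~\ref{cor: nonsplit}.

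\begin{proposition}\label{prop: tori}
The exterior $X$ contains no essential torus.
\end{proposition}

\begin{proof}
Let $S$ be a taut torus. All its vertices are helicoids, so equality holds throughout Lemmas~\ref{lem: valence} and~\ref{lem: Euler}. Thus every face is a bigon or a triangle. Every vertex has six side edges, with exactly one corner of a triangle between any two successive ones. It follows that the four crosses at a vertex are in triangles, and that each end edge has a bigon on one side and a triangle on the other.

Two thirds of all corners of triangles are therefore crosses, so some triangle has at least two crosses. By the coloring, a triangle has an even number of turns, so this one has three crosses. Lemma~\ref{lem: plat}(3), applied to the regions of its edges, shows that $m=3$ and that some vertex $v$ lies in a box $B_{i,3}$ with $i$ even.

Let $e$ be the end edge of $v$ in $R_{i-1,3}$. Its neighbors at $v$ lie in $R_{i,2}$ and $R_{i,4}$. By left--right symmetry, we may assume that the bigon along $e$ has an edge in $R_{i,2}$ and that the triangle along $e$ has an edge in $R_{i,4}$.

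The other endpoint $v'$ of $e$ lies in a box adjacent to both $R_{i-1,3}$ and $R_{i,2}$. By Lemma~\ref{lem: taut} this box is not $B_{i,3}$, so it is $B_{i-1,2}$. At $v'$, then, $e$ is a side edge and its neighbor across the bigon is an end edge. By Observation~\ref{obs: word}, its other neighbor lies in the opposite side region $R_{i-1,1}$. So the two remaining edges of the triangle lie in $R_{i,4}$ and $R_{i-1,1}$. They must meet at a vertex, but no box is adjacent to both of these regions.
\end{proof}

\begin{proposition}\label{prop: Seifert}
The exterior $X$ is not Seifert fibered.
\end{proposition}

\begin{proof}
Take a circle in $P$ that misses the boxes and runs once through each of
\[
O,\ R_{1,3},\ R_{2,2},\ R_{3,3},\ \dots,\ R_{n-1,2},\ R_{n,3}.
\]
Cap it with a disk on each side of $P$. The resulting sphere $V$ has $n+1\geq4$ punctures, with columns $1$ and $2$ on its left and the other columns on its right. We claim that $V\cap X$ is incompressible.

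Suppose that a tangle in a ball has a connected diagram in a disk which satisfies (A1), (A2) and
\begin{enumerate}
\item[($*$)] every box has a side region that misses the boundary of the disk.
\end{enumerate}
Glue the tangle to its mirror image along the boundary sphere. By ($*$), boxes in different halves cannot have the same pair of side regions, so the doubled diagram is admissible. A compressing disk for the punctured boundary sphere would double to a splitting sphere, contrary to Corollary~\ref{cor: nonsplit}. So it suffices to find such a diagram for the tangle on each side of $V$, up to a homeomorphism of its ball.

On the right, the given diagram works. Each box there has a bounded side region in a column $j\geq4$, because $2m-2\geq4$.

On the left, for each even $i$ there is a horizontal disk, properly embedded in the ball, that runs through $O$, $B_{i,1}$ and $R_{i,2}$ and meets $L$ twice. Undo the crossings of $B_{i,1}$ by rotating the part of the ball below this disk through $|a_{i,1}|$ half turns. The diagram below the disk is either unchanged or turned over. When this has been done for all $i$, the regions $R_{1,1},R_{3,1},\dots,R_{n,1}$ have merged into one region that misses the boundary. The remaining $(n+1)/2\geq2$ boxes form a ring around it. Each has it as a side region and sends its other two strands directly to the boundary. This diagram satisfies (A1), (A2) and ($*$), which proves the claim.

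Now suppose that $X$ is Seifert fibered. The base is orientable, since $S^3$ contains no Klein bottle, so the fibers can be oriented coherently. By (II), we may make $V\cap X$ transverse to them. As this surface is connected, the fibers cross it everywhere in the same direction. This is impossible, because the fibers are closed curves and the surface separates $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
If $m\geq3$, then $X$ is irreducible, and the theorem follows from Propositions~\ref{prop: tori} and~\ref{prop: Seifert} and (I).

Let $m=2$. The generators $\sigma_1$ and $\sigma_3$ have the same effect on a rational tangle, by a flype. So $L$ is the link in (III), with $c_i=a_{i,2}$ for odd $i$ and $c_i=a_{i,1}+a_{i,3}$ for even $i$. It is therefore hyperbolic or a $(2,\pm p)$-torus link. Suppose that all $|c_i|\geq2$. Then $p/q=c_1-1/r$, where $|r|>1$ by induction on the length of the continued fraction. Since $|c_1|\geq3$, the number $p/q$ is a non-integer of absolute value greater than $2$. Hence $2\le|q|<|p|/2$, so $q\not\equiv\pm1\pmod p$ and $L$ is hyperbolic.
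\end{proof}

\end{document}
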